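# Nilpotent commuting varieties in characteristic two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a connected reductive group over an algebraically closed field of characteristic $p\ge 0$, and let $\mathfrak C^{\rm nil}(\mathfrak g)$ be the variety of commuting pairs of nilpotent elements of $\mathfrak g=\operatorname{Lie}G$. Premet found its irreducible components when $p$ is good and $(G,G)$ is simply connected, and suggested that it might be equidimensional in general. We show, with no assumption on $p$ or $G$, that every component comes from a nilpotent element whose centraliser in $\mathfrak g$ contains no non-central semisimple elements. For $p=2$ we deduce that $\mathfrak C^{\rm nil}(\mathfrak g)$ is irreducible for every $G$, and we compute its dimension.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p\ge0$, let $G$ be a connected reductive $k$-group, and let $\mathcal N$ be the nilpotent cone of $\mathfrak g=\operatorname{Lie}G$. This paper concerns the variety
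$$\mathfrak C^{\rm nil}(\mathfrak g)=\{(x,y)\in\mathcal N\times\mathcal N\mid [x,y]=0\}.$$
For $e\in\mathcal N$, let $\mathfrak z(e)$ be its centraliser in $\mathfrak g$ and let $\mathfrak C(e)$ be the closure of $G\cdot(e,\mathcal N\cap\mathfrak z(e))$.

Suppose first that $p$ is good and $(G,G)$ is simply connected. Premet [9], settling a conjecture of Baranovsky [1], proved that the components of $\mathfrak C^{\rm nil}(\mathfrak g)$ are the sets $\mathfrak C(e)$ with $e$ distinguished, and that all have dimension $\dim(G,G)$. For arbitrary $G$ and $p$ he showed that a regular nilpotent element $e_{\rm reg}$ gives a component, and he raised the question of equidimensionality [9, (4.3)]. Since then Roman and Guralnick [11] have treated $\mathfrak{pgl}_n$, and Roman [10] has proved irreducibility for $\mathfrak{sp}_{2n}$ in characteristic $2$.

We call $e\in\mathcal N$ *elliptic* if every semisimple element of $\mathfrak z(e)$ is central in $\mathfrak g$.

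**Theorem A.** *For any $G$ and any $p$, every irreducible component of $\mathfrak C^{\rm nil}(\mathfrak g)$ has the form $\mathfrak C(e)$ with $e$ elliptic.*

This contains Premet's theorem; see (2.5). Our main result answers his question for all groups in characteristic $2$. Let $\tilde G=G_1\times\dots\times G_m$ be the simply connected cover of $(G,G)$, with each $G_i$ simple, and let $\mathfrak a$ be the kernel of $\operatorname{Lie}\tilde G\to\mathfrak g$.

**Theorem B.** *If $p=2$, then $\mathfrak C^{\rm nil}(\mathfrak g)=\mathfrak C(e_{\rm reg})$ for every connected reductive $G$. This variety is irreducible, of dimension*
$$\dim(G,G)+\dim\mathfrak a+\nu(G_1)+\dots+\nu(G_m),$$
*where $\nu$ is given by the following table.*

| type | $A_l$ | $B_l,\ C_l$ | $D_l$ | $G_2$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|---|---|---|
| $\nu$ | $0$ | $l-1$ | $2\lfloor l/2\rfloor-2$ | $2$ | $4$ | $2$ | $6$ | $8$ |

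In type $E_8$, for example, the eleven components of dimension $248$ that exist in good characteristic are replaced by a single component of dimension $256$.

Section 2 proves Theorem A. The degenerations in [9] depend on the smoothness of centralisers, which we cannot assume. We use Grothendieck's connectedness theorem instead, in the spirit of the work of Gaffney and Lazarsfeld [3] on ramification loci. The argument also yields a numerical obstruction to $\mathfrak C(e)$ being a component. Section 3 proves Theorem B. The classical types need little more than linear algebra. For the exceptional types we apply the obstruction to published data on nilpotent classes, listed in (3.4).

## 2. The general case

**2.1.** All groups and varieties are taken with their reduced structure. Let $\chi\colon\mathfrak g\to\mathfrak g/\!\!/G$ be the quotient map. We use the following standard facts.

- One has $\chi(x)=\chi(x')$ if and only if the semisimple parts $x_s$ and $x'_s$ are conjugate.
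- For $s\in\mathfrak g$ semisimple, $Z_G(s)^\circ$ is reductive of maximal rank, with Lie algebra $\mathfrak z(s)$. These subgroups form finitely many conjugacy classes.
- There are finitely many orbits in $\mathcal N$; see [6].
- A homogeneous morphism of affine cones is finite if only the vertex maps to the vertex.

We write $e\le e'$ if $e\in\overline{Ge'}$. Put
$$\mathfrak M=\{(x,y)\in\mathcal N\times\mathfrak g\mid[x,y]=0\},\qquad \mathfrak D(e)=\overline{G\cdot(e,\mathfrak z(e))}.$$
Then $\mathfrak M$ is a finite union of the irreducible sets $\mathfrak D(e)$. For $X\subseteq\mathfrak g\times\mathfrak g$, let $\rho(X)$ be the dimension of the closure of $\{\chi(y)\mid(x,y)\in X\}$. Define
$$\delta(e)=\dim\mathfrak z(e)-\dim Z_G(e),\qquad\rho(e)=\rho(\mathfrak D(e)),\qquad\varepsilon(e)=\delta(e)-\rho(e).$$
Thus $\dim\mathfrak D(e)=\dim G+\delta(e)$. Until (2.4) we fix $e\in\mathcal N$ and put $H=Z_G(e)$.

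**Lemma 2.1.** (1) *There is a semisimple $s\in\mathfrak z(e)$ with the following properties. Let $M=Z_G(s)^\circ$, let $\mathfrak s$ be the centre of $\mathfrak m=\operatorname{Lie}M$, and let $\mathfrak c=\mathfrak m\cap\mathfrak z(e)$. Then $H\mathfrak c$ is dense in $\mathfrak z(e)$, $\dim\mathfrak s=\rho(e)$, and $y_s\in\mathfrak s$ for all $y\in\mathfrak c$.*

(2) *Let $X\subseteq\mathfrak M$ be closed, irreducible and $G$-stable, and suppose that $Ge$ is dense in its first projection. Then $X\subseteq\mathfrak D(e)$ and $\dim X-\rho(X)\le\dim G+\varepsilon(e)$.*

*Proof.* (1) For $y\in\mathfrak z(e)$ put $M_y=Z_G(y_s)^\circ$, so that $e\in\operatorname{Lie}M_y$. The pairs $(M_y,e)$ fall into finitely many $G$-classes. Hence the groups $M_y$ fall into finitely many $H$-classes. Choose $M$ among them such that the set of $y$ with $M_y$ conjugate to $M$ under $H$ is dense.

These $y$ lie in $H\mathfrak c$ and satisfy $y_s\in H\mathfrak s$. Therefore $\overline{\chi(\mathfrak z(e))}=\chi(\mathfrak s)$, which has dimension $\dim\mathfrak s$. If $u\in\mathfrak c\setminus\mathfrak s$ were semisimple, then $\chi$ would be finite on the larger subspace $\mathfrak s+ku$ of $\mathfrak z(e)$, which is impossible.

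(2) The inclusion is clear. The cone $\mathcal N\cap\mathfrak z(e)$ meets $\mathfrak s$ only in $0$, so it has codimension at least $\rho(e)$ in $\mathfrak z(e)$. By homogeneity, so does every fibre of $\chi$ on $\mathfrak z(e)$. Thus the fibres of $(x,y)\mapsto\chi(y)$ on $G\cdot(e,\mathfrak z(e))$ have dimension at most $\dim G+\varepsilon(e)$. This set contains a dense open subset of $X$. ∎

**2.2.** We next show that if $e$ is not elliptic, then $\mathfrak D(e)$ meets in codimension one a variety with smaller $\rho$.

**Lemma 2.2.** *Suppose that $e$ is not elliptic. Then there are a closed irreducible $G$-stable set $X\subseteq\mathfrak M$ and an $H$-stable conical hypersurface $D\subset\mathfrak z(e)$ such that*
$$\dim X=\dim\mathfrak D(e),\qquad\rho(X)<\rho(e),\qquad(e,D)\subseteq X.$$

*Proof.* We use the notation of Lemma 2.1. Our hypothesis gives $M\ne G$. Consider the irreducible variety of commuting pairs
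$$\Sigma=\overline{G\cdot(e+ks,\ \mathfrak c)}.$$
Choose a homogeneous $I\in k[\mathfrak g]^G$ of positive degree with $I(s)\ne0$. The set $\Sigma_0=\Sigma\cap\mathfrak M$ is the zero set of $I(x)$ on $\Sigma$, so it has pure codimension one. It contains $\mathfrak D(e)$.

(1) *We claim that $\mathfrak D(e)$ is a component of $\Sigma_0$, and that every other component $X$ has $\rho(X)<\rho(e)$.*

Let $\mathfrak m'$ be the set of $y\in\mathfrak m$ acting invertibly on $\mathfrak g/\mathfrak m$, and let $\Sigma'=\{(x,y)\in\Sigma\mid y\in\mathfrak m'\}$. The action map $G\times\mathfrak m'\to\mathfrak g$ is smooth, so its base change $G\times\Sigma'\to\Sigma$ is open. Consequently $\Sigma'\cap G\cdot(e+ks,\mathfrak c\cap\mathfrak m')$ is dense in $\Sigma'$.

If $y\in\mathfrak c\cap\mathfrak m'$ and $gy\in\mathfrak m'$, then $Z_G(y_s)^\circ=M$ and $Z_G(gy_s)^\circ\subseteq M$, so $g$ normalises $M$. It follows that
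$$\Sigma'\subseteq N_G(M)\cdot\big((ks,0)+\overline{M\cdot(e,\mathfrak c)}\big).$$
Indeed, the right side is closed, because $N_G(M)/M$ is finite and the addition map involved is finite. Hence $\Sigma'\cap\Sigma_0\subseteq\mathfrak D(e)$.

If a component of $\Sigma_0$ has $\rho=\rho(e)$, then at its general point $y_s$ is conjugate to an element of $\mathfrak s\cap\mathfrak m'$. That point is conjugate into $\Sigma'$, so the component lies in $\mathfrak D(e)$. The claim follows.

(2) *We claim that $\dim G(e+s)>\dim Ge$.* We have $Z_G(e+s)^\circ=(H\cap M)^\circ$. If the claim failed, then $H^\circ\subseteq M$, and the density of $H\mathfrak c$ would give $\mathfrak z(e)=\mathfrak c$. But $\operatorname{ad}e$ acts nilpotently on the nonzero complement $[s,\mathfrak g]$ to $\mathfrak m$, so it has a nonzero kernel there.

(3) Let $\tilde\Sigma$ be the normalisation of $\Sigma$. Scaling the second coordinate defines a non-negative grading on $k[\tilde\Sigma]$. The locus $\tilde Y\subset\tilde\Sigma$ where $y=0$ is the spectrum of the degree zero part. It is therefore irreducible, and it maps finitely onto $\overline{G(e+ks)}$. By (2), $\dim\tilde Y\ge\dim Ge+2$.

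Write the zero set of $I(x)$ on $\tilde\Sigma$ as $F_1\cup F_2$. Here $F_1$ is the union of the components lying over $\mathfrak D(e)$, and $F_2$ is the union of the rest. Choose $q\in F_1$ over $(e,0)$. At $q$, the zero set of $I(x)$ on $\tilde Y$ has dimension greater than $\dim Ge$, whereas $\dim(\tilde Y\cap F_1)\le\dim Ge$. Hence $q\in F_2$.

The completed local ring of $\tilde\Sigma$ at $q$ is a domain, of dimension $n=\dim\Sigma$. Grothendieck's theorem [4, XIII, Théorème 2.1] says that the zero set of one element in a complete local domain of dimension $n$ cannot be disconnected by removing a closed subset of dimension less than $n-2$. So $F_1\cap F_2$ has dimension $n-2$ at $q$.

We obtain a component $X\ne\mathfrak D(e)$ of $\Sigma_0$ and a component $B$ of $X\cap\mathfrak D(e)$ which contains $(e,0)$ and has codimension one in $\mathfrak D(e)$. The set $B$ is stable under $G$ and under scaling of $y$, and it meets the open subset $G\cdot(e,\mathfrak z(e))$ of $\mathfrak D(e)$. Thus $D=\{y\mid(e,y)\in B\}$ is as required. ∎

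**2.3.** We need to replace the equation of $D$ by an invariant function.

**Lemma 2.3.** *Suppose that $e$ is not elliptic. Then there are closed irreducible $G$-stable sets $X_1,X_2\subseteq\mathfrak M$, with $\dim X_i=\dim\mathfrak D(e)$ and $\rho(X_i)<\rho(e)$, and a nonconstant homogeneous $f\in k[\mathfrak z(e)]^H$ such that:*

1. *$(e,y)\in X_1\cup X_2$ whenever $f(y)=0$;*
2. *$f$ is integral over the image of $k[\mathfrak g]^G$.*

*Proof.* (1) Let $S$ be a maximal torus of $H$ and let $L=Z_G(S)$. Then $e$ is distinguished in $\operatorname{Lie}L$. Let $\iota$ be a Chevalley involution of $G$ inverting a maximal torus that contains $S$.

The automorphism $\iota$ preserves each simple factor of $L$, and is inner on it except in types $A_l$, $D_{2j+1}$ and $E_6$. In these types it still preserves each distinguished nilpotent class, in every characteristic; see [8]. Indeed, type $A_l$ has only one such class, no orthogonal class splits in type $D_{2j+1}$, and the three classes in type $E_6$ have different dimensions. After composing $\iota$ with conjugation by an element of $L$, we may assume that it fixes $e$ and inverts $S$.

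Take $X$ and $D$ from Lemma 2.2, and put $X_1=X$ and $X_2=\iota^{-1}(X)$. An equation $f_1$ of $D$ is a homogeneous semi-invariant of $H$. So is $f_1\cdot(f_1\circ\iota)$, and its character is trivial on $S$, hence on $H^\circ$. A suitable power $f$ of this product is $H$-invariant and has the first property.

(2) Let $u\in\mathfrak s$ be general. The map $\chi$ is constant on $u+(\mathcal N\cap\mathfrak c)$. As $\rho(X_i)<\dim\mathfrak s$, the function $f$ has no zero on this set. The set is a union of lines through $u$, so $f$ is constant on it. By continuity, $f(y)=f(y_s)$ for all $y\in\mathfrak c$.

Since $\chi$ is finite on $\mathfrak s$, the restriction $f|_{\mathfrak s}$ satisfies a monic equation over $k[\mathfrak g]^G$. The same equation then holds on $\mathfrak c$, hence on $H\mathfrak c$, and hence on $\mathfrak z(e)$. ∎

**2.4.** The following is our inductive step.

**Proposition 2.4.** *Suppose that $e$ is not elliptic, and let $Z\subseteq\mathfrak D(e)\cap\mathfrak C^{\rm nil}(\mathfrak g)$ be irreducible. Then $Z\subseteq\mathfrak D(e')$ for some $e'\in\mathcal N$ such that $\delta(e')\ge\delta(e)-1$ and one of the following holds:*

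1. *$\varepsilon(e')>\varepsilon(e)$;*
2. *$\varepsilon(e')\ge\varepsilon(e)$ and $\dim Ge'<\dim Ge$.*

*Proof.* Take $f$, $X_1$ and $X_2$ from Lemma 2.3. On $\mathfrak z(e)$ we have an equation
$$f^r+a_1f^{r-1}+\dots+a_r=0,$$
where the $a_i\in k[\mathfrak g]^G$ are homogeneous of positive degree. If $r$ is minimal, then $a_r$ is nonzero on $\mathfrak z(e)$.

Let $\tilde{\mathfrak D}$ be the normalisation of $\mathfrak D(e)$ in the function field of $G\times^H\mathfrak z(e)$. Its open subset lying over $G\cdot(e,\mathfrak z(e))$ is $G\times^H\mathfrak z(e)$. The function $f$ is defined on this subset, and by the equation it extends to $\tilde{\mathfrak D}$. The equation also shows that $f$ vanishes wherever $y$ is nilpotent, and that $a_r(y)$ vanishes wherever $f$ does.

So $Z$ lies in the image $B$ of a component of the zero set of $f$. This $B$ is a closed irreducible $G$-stable subset of codimension one in $\mathfrak D(e)$, and $\rho(B)\le\rho(e)-1$.

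If $B$ meets $G\cdot(e,\mathfrak z(e))$, then $B\subseteq X_i$ for some $i$. Let $Ge'$ be the dense orbit in the first projection of $X_i$. Lemma 2.1(2) gives $Z\subseteq\mathfrak D(e')$, $\delta(e')\ge\delta(e)$ and $\varepsilon(e')\ge\delta(e)-\rho(X_i)>\varepsilon(e)$.

Otherwise the dense orbit $Ge'$ in the first projection of $B$ has smaller dimension than $Ge$. The same lemma gives $Z\subseteq\mathfrak D(e')$, $\delta(e')\ge\delta(e)-1$ and $\varepsilon(e')\ge\delta(e)-1-\rho(B)\ge\varepsilon(e)$. ∎

**2.5.** We can now prove Theorem A, together with the obstruction needed in Section 3.

**Theorem 2.5.** *Let $Z$ be an irreducible component of $\mathfrak C^{\rm nil}(\mathfrak g)$.*

1. *$Z=\mathfrak C(e)$ for some elliptic $e$.*
2. *If $Z\subseteq\mathfrak D(e')$, then every integer $j$ with $\delta(e)\le j\le\delta(e')$ equals $\delta(e'')$ for some $e''\ge e$.*

*Proof.* Start with any $e_0=e'$ such that $Z\subseteq\mathfrak D(e_0)$, and apply Proposition 2.4 repeatedly. At each step the pair $(\varepsilon(e_i),-\dim Ge_i)$ increases lexicographically. As there are finitely many orbits, the sequence $e_0,e_1,\dots$ ends at an elliptic element $e$.

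Let $\mathfrak z(\mathfrak g)$ be the centre of $\mathfrak g$. The map $\mathcal N\cap\mathfrak z(e)\to\mathfrak z(e)/\mathfrak z(\mathfrak g)$ is finite and bijective. So $\mathcal N\cap\mathfrak z(e)$ and $\mathfrak C(e)$ are irreducible. The set $\mathfrak C(e)+(0,\mathfrak z(\mathfrak g))$ is closed, being the image of a finite map, and hence equals $\mathfrak D(e)$. Therefore $Z\subseteq\mathfrak C(e)$, and equality follows.

The orbit $Ge$ is determined by $Z$, and $e_i\ge e$ for all $i$. Since $\delta$ drops by at most one at each step, (2) follows. ∎

**Remark.** If $\dim\mathfrak z(\mathfrak g)=\dim Z(G)$, then elliptic elements are distinguished. Indeed, the Lie algebra of a maximal torus of $Z_G(e)$ must then be central. Premet's theorem reduces to the groups $\mathrm{GL}(n)$ and the simple groups not of type $A$ [9, (3.1)]. For these, in good characteristic, the above equality holds and $\delta=0$. So Theorem A recovers his result.

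## 3. The case $p=2$

**3.1.** From now on $p=2$. By [9, Proposition 4.3] and its proof, $e_{\rm reg}$ is elliptic and $\mathfrak C(e_{\rm reg})$ is a component. So $\mathfrak C^{\rm nil}(\mathfrak g)$ is irreducible if and only if the pairs $(x,y)$ with $x$ regular are dense in it.

Let $\tilde{\mathfrak g}=\operatorname{Lie}\tilde G$, with centre $\mathfrak z$ and nilpotent cone $\tilde{\mathcal N}$. The map $\tilde{\mathcal N}\to\mathcal N$ is finite and bijective. Hence $\mathfrak C^{\rm nil}(\mathfrak g)$ is homeomorphic to
$$X(\mathfrak a)=\{(x,y)\in\tilde{\mathcal N}\times\tilde{\mathcal N}\mid[x,y]\in\mathfrak a\}.$$

**Lemma 3.1.** (1) *Let $\nu(G_i)$ be the value of $\varepsilon(e_{\rm reg})$ for $G_i$. Then*
$$\dim\mathfrak C(e_{\rm reg})=\dim(G,G)+\dim\mathfrak a+\textstyle\sum_i\nu(G_i).$$

(2) *If $\mathfrak C^{\rm nil}(\mathfrak g)$ is irreducible for all simple groups that are adjoint or simply connected, then it is irreducible for all $G$.*

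*Proof.* (1) Let $e\in\tilde{\mathfrak g}$ be the sum of the simple root vectors. The space $[e,\tilde{\mathfrak g}]$ contains the simple coroots, and hence $\mathfrak z$. So $\{y\in\tilde{\mathfrak g}\mid[e,y]\in\mathfrak a\}$ has dimension $\dim\mathfrak z(e)+\dim\mathfrak a$. Any $y$ in this space satisfies $(\operatorname{ad}y)^2e=0$, so $y_s$ commutes with $e$ and is central. The nilpotent elements of the space therefore have codimension $\dim\mathfrak z$, and the formula follows.

(2) First let $\tilde G$ be simple, and consider the commutator map $c\colon X(\mathfrak z)\to\mathfrak z$. By hypothesis $X(\mathfrak z)$ and $X(0)$ are irreducible, and by (1) their dimensions differ by $\dim\mathfrak z$. So every component of every fibre of $c$ has dimension at least $\dim X(0)$.

The pairs in $X(\mathfrak z)$ with $x$ not regular form a closed cone, which meets $c^{-1}(0)$ in dimension less than $\dim X(0)$. By homogeneity, the same bound holds in every fibre. Thus the pairs with $x$ regular are dense in every fibre of $c$.

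In general, $X(\mathfrak a)$ is a union of products of such fibres, one for each $G_i$. ∎

**3.2.** *Types $A$ and $C$.* For $\mathrm{GL}(n)$ and $\mathrm{PGL}(n)$, elliptic elements are distinguished and hence regular. So Theorem 2.5 settles type $A$, with $\nu=0$.

Let $V$ be a symplectic space of dimension $2l$, where $l\ge2$. Since $p=2$, the Lie algebra $\mathfrak{sp}(V)$ consists of all self-adjoint operators. Let $e\in\mathfrak{sp}(V)$ be nilpotent, and suppose that it is elliptic for $\mathrm{Sp}(V)$ or for the adjoint group. Then $V$ has no proper nonzero nondegenerate $e$-stable subspace. Otherwise the orthogonal projection onto it would be a non-central semisimple element commuting with $e$.

Let $r$ be minimal with $e^r=0$, and put $b(u,v)=(e^{r-1}u,v)$. If $b(v,v)\ne0$ for some $v$, then $k[e]v$ is nondegenerate. So $e$ has one Jordan block and is regular [5]. Otherwise choose $u,v$ with $b(u,v)\ne0$. Then $k[e]u\oplus k[e]v$ is nondegenerate, so $V$ is free of rank $2$ over $A=k[t]/(t^l)$, with $t$ acting as $e$. The formula
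$$\beta(u,v)=\sum_{i=0}^{l-1}(e^{l-1-i}u,v)\,t^i \tag{1}$$
defines a unimodular symmetric $A$-bilinear form, which is alternating modulo $t$.

In this second case, identify $\beta$ with its matrix and put $y=\beta^{-1}\operatorname{diag}(1,t)$. This operator is self-adjoint and commutes with $e$. Its square vanishes modulo $t$, and its cokernel is one-dimensional. So $y$ is regular nilpotent.

As observed in [9], the connected group $\mathrm{GL}(2)$ acts on pairs and preserves every component. A component containing $(e,y)$ thus contains $(y,e)$, and so equals $\mathfrak C(e_{\rm reg})$. This proves irreducibility for both forms of type $C_l$, and recovers the result of [10]. As $\mathfrak z(e_{\rm reg})=k[e_{\rm reg}]$ has dimension $2l$ in $\mathfrak{sp}(V)$, we get $\nu=l-1$.

**3.3.** *Types $B$ and $D$.* Keep $V$ as above, with $l\ge 3$, and put
$$\mathfrak o=\{x\in\mathfrak{gl}(V)\mid(xv,v)=0\text{ for all }v\}=\operatorname{Lie}\mathrm{SO}(2l).$$
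We exploit the well-known fact that this algebra is stable under the larger group $\mathrm{Sp}(V)$.

(1) Let $G$ be $\mathrm{SO}(2l)$ or its adjoint quotient. The group $\Gamma=\mathrm{Sp}(V)$ acts on the pairs of nilpotent elements of $\mathfrak o$ whose commutator is zero, respectively a scalar. This variety of pairs is homeomorphic to $\mathfrak C^{\rm nil}(\mathfrak g)$.

Orthogonal projections lie in $\mathfrak o$, and $(e^iv,v)=0$ for all $e\in\mathfrak o$ and $i\ge0$. The argument of (3.2) therefore shows that if $e$ is elliptic, then $V\cong A^2$ and the form (1) is alternating. There is only one such form up to isomorphism. So all elliptic elements lie in a single $\Gamma$-orbit $\Omega$.

Let $\tau\colon A\to k$ extract the coefficient of $t^{l-1}$. The centraliser of $e\in\Omega$ in $\mathfrak o$ consists of the matrices
$$\begin{pmatrix}a&b\\c&a\end{pmatrix}\qquad\text{with }\ \tau(bw^2)=\tau(cw^2)=0\ \text{ for all }w\in A. \tag{2}$$
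Its dimension is $l+2\lfloor l/2\rfloor$. For $\mathrm{SO}(2l)$ both the centre of $\mathfrak o$ and $\mathfrak a$ are one-dimensional. Hence $\nu=2\lfloor l/2\rfloor-2$.

(2) Let $G=\mathrm{SO}(2l+1)$, which is adjoint. The short root spaces span an abelian ideal, and $\mathfrak g=\mathfrak o\ltimes V$. An element $(x,v)$ is nilpotent if and only if $x$ is. The group $\Gamma=\mathrm{Sp}(V)\ltimes V$ acts by automorphisms, with $u\in V$ sending $(x,v)$ to $(x,v+xu)$.

Let $(x,v)$ be elliptic. Then $v\notin xV$, because $(x,0)$ commutes with $(1,0)$. Change $v$ modulo $xV$ so that the least $r$ with $x^rv=0$ is as small as possible. Then
$$x^{r-1}v\notin x^rV=(\ker x^r)^\perp.$$
Choose $v'\in\ker x^r$ with $(x^{r-1}v,v')\ne0$. The subspace $k[x]v\oplus k[x]v'$ is nondegenerate, and the projection onto its orthogonal complement commutes with $(x,v)$. Hence this subspace is $V$. So $V\cong A^2$ with $\beta$ alternating, and $v$ belongs to an $A$-basis. Again all elliptic elements lie in one $\Gamma$-orbit $\Omega$.

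The centraliser of such an element consists of the $(y,w)$ with $y$ as in (2) and $yv=xw$. The condition $yv\in xV$ imposes two equations if $l$ is even and one if $l$ is odd, and $\dim\ker x=2$. So the centraliser has dimension $2l$. Since $\dim\mathfrak a=1$, we get $\nu=l-1$.

(3) In all these cases $\Omega$ contains the regular orbit, so it is open in $\mathcal N$. The part of $\mathfrak C^{\rm nil}(\mathfrak g)$ lying over $\Omega$ is the $\Gamma$-saturation of the irreducible fibre over $e_{\rm reg}$. It is dense by Theorem 2.5. Hence $\mathfrak C^{\rm nil}(\mathfrak g)$ is irreducible.

Moreover, the fibres over $\Omega$ have constant dimension, and the non-regular elements have codimension at least $2$ in $\mathcal N$. So the pairs with $x\in\Omega$ not regular have codimension at least $2$ in $\mathfrak C^{\rm nil}(\mathfrak g)$.

(4) It remains to treat $\mathrm{Spin}(n)$. We may replace it by $\mathrm{GSpin}(n)$, which has the same nilpotent commuting variety. The Lie algebra of $\mathrm{GSpin}(n)$ maps onto $\operatorname{Lie}\mathrm{SO}(n)$ with central kernel. A semisimple element commuting with the image of $e$ lifts to a semisimple $u$ with $[u,e]$ central, and then $[u,e]=0$. So elliptic elements map into $\Omega$.

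Let $\mathfrak a$ be the one-dimensional kernel belonging to $\mathrm{SO}(n)$. Every component of $X(0)$ has codimension at most one in $X(\mathfrak a)$. By Theorem 2.5 its general point lies over $\Omega$. By (3), the first coordinate of that point is regular. Thus $X(0)$ is irreducible.

**3.4.** *Data for the exceptional types.* We use the classification and labels of Liebeck and Seitz [8, Tables 22.1.1–22.1.5]; see also [6, 12]. We need the following facts.

(a) All nilpotent orbits have even dimension.

(b) The distinguished classes are those whose labels are distinguished in characteristic $0$, together with
- $(C_3)_2$, $(C_3(a_1))_2$ and $(\tilde A_2A_1)_2$ in type $F_4$;
- $(A_6)_2$ in type $E_7$;
- $(D_7)_2$, $(D_7(a_1))_2$ and $(D_5A_2)_2$ in type $E_8$.

(c) Grade $\mathfrak g$ by the weighted Dynkin diagram of a complex orbit with label $X$. Then the dense class in $G\cdot\mathfrak g(\ge2)$ is $(X)_2$ if there is a class of that name, and is $X$ otherwise.

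The closure relations between complex orbits (see the diagrams in [2]) persist between the dense classes in (c). Indeed, $G\cdot\mathfrak g(\ge2)$ is the image of the proper map $G\times^P\mathfrak g(\ge2)\to\mathfrak g$, where $P$ is the parabolic subgroup of the grading. This map is defined over $\mathbb Z$ with smooth source, so inclusions between the images specialise.

Put $d(e)=\dim\mathfrak z(e)$. This is the number of Jordan blocks of $\operatorname{ad}e$, and these blocks are tabulated in [14]; see also [7], and [13] for regular elements. In each row of the table below, the classes $e$ lie in the boundary of the class $e'$, and all classes of the row have the same value of $d$.

| $G$ | $e'$ | $e$ | $d$ |
|---|---|---|---|
| $G_2$ | $G_2$ | $G_2(a_1)$ | 4 |
| $E_6$ | $E_6$ | $E_6(a_1)$ | 8 |
| | $D_5$ | $E_6(a_3)$ | 12 |
| $E_7$ | $E_7$ | $E_7(a_1),\ E_7(a_2),\ E_7(a_3)$ | 14 |
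| | $D_6$ | $E_7(a_4),\ (A_6)_2,\ E_7(a_5)$ | 22 |
| $E_8$ | $E_8$ | $E_8(a_1),\ E_8(a_2),\ E_8(a_3),\ E_8(a_4)$ | 16 |
| | $E_7$ | $E_8(b_4),\ E_8(a_5),\ (D_7)_2,\ E_8(b_5),\ E_8(a_6)$ | 24 |
| | $E_7(a_2)$ | $(D_7(a_1))_2,\ E_8(b_6)$ | 28 |
| | $D_6$ | $(D_5A_2)_2,\ E_8(a_7)$ | 40 |

By (b), the third column contains every non-regular distinguished class of these four types. In type $E_7$ the values of $d$ are the same for both isogeny types, since the two adjoint modules are dual.

We also need the largest classes in types $E_7$ and $F_4$. In type $E_7$ the classes with $\dim Z_G(e)\le16$ are:

| class | $E_7$ | $E_7(a_1)$ | $E_7(a_2)$ | $E_7(a_3)$ | $E_6$ | $E_6(a_1)$ | $D_6$ |
|---|---|---|---|---|---|---|---|
| $\dim Z_G(e)$ | 7 | 9 | 11 | 13 | 13 | 15 | 15 |
| $d$ | 14 | 14 | 14 | 14 | 15 | 15 | 22 |

In type $F_4$ the class $(\tilde A_2A_1)_2$ has $d=16$, and the classes with $\dim Z_G(e)\le12$ are:

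| class | $F_4$ | $F_4(a_1)$ | $F_4(a_2)$ | $(C_3)_2$ | $B_3$ | $F_4(a_3)$ | $C_3$ |
|---|---|---|---|---|---|---|---|
| $\dim Z_G(e)$ | 4 | 6 | 8 | 10 | 10 | 12 | 12 |
| $d$ | 8 | 10 | 10 | 12 | 14 | 14 | 16 |

**Lemma 3.4.** *If $e\le e'$ and $d(e)=d(e')$, then $\mathfrak D(e)\subseteq\mathfrak D(e')$.*

*Proof.* The fibre of $\mathfrak D(e')\to\overline{Ge'}$ over $e$ contains $(e,0)$, so it has dimension at least $d(e')$. It is closed in $(e,\mathfrak z(e))$, and therefore equals it. ∎

**3.5.** *Types $G_2$, $E_6$, $E_7$ and $E_8$.* In place of the simply connected group of type $E_7$ we use the Levi subgroup $L$ of type $E_7$ in $E_8$, which has the same nilpotent commuting variety. In type $E_6$ the two isogeny types have isomorphic Lie algebras. All the groups now under consideration satisfy $\dim\mathfrak z(\mathfrak g)=\dim Z(G)$.

Suppose that $\mathfrak C(e)$ is a component with $e$ elliptic and not regular. Then $e$ is distinguished, so it occurs in the first table of (3.4). Let $e'$ be the corresponding class.

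(1) Suppose that $G$ is not adjoint of type $E_7$. Then $\mathfrak g$ has a nondegenerate invariant symmetric form $\kappa$. For any nilpotent $x$, the form $\kappa(x,[\,\cdot\,,\cdot\,])$ is alternating with radical $\mathfrak z(x)$. Together with (a), this shows that $\delta$ takes only even values.

The table remains valid for $L$. Indeed, a centraliser in $\operatorname{Lie}L$ has even dimension, and contains the centraliser in $\operatorname{Lie}(L,L)$ with codimension at most one.

Lemma 3.4 gives $\mathfrak C(e)\subseteq\mathfrak D(e')$, and $\delta(e')>\delta(e)$. By Theorem 2.5(2), the odd number $\delta(e)+1$ is a value of $\delta$. This is a contradiction.

(2) Let $G$ be adjoint of type $E_7$. Again $\mathfrak C(e)\subseteq\mathfrak D(e')$, and now $\delta(e)<\delta(e')=7$. So there is $e''\ge e$ with $\delta(e'')=6$. Since $d(e'')\le d(e)\le22$, we have $\dim Z_G(e'')\le16$. The second table contains no such class.

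The values of $\nu$ follow from the entries for the regular classes.

**3.6.** *Type $F_4$.* Let $Z=\mathfrak C(e)$ be a component, with $e$ elliptic and hence distinguished.

(1) Let $\mathfrak i$ be the $26$-dimensional restricted ideal generated by the short root spaces. Let $\mathfrak d=\operatorname{Lie}\mathrm{Spin}(8)$ be the subalgebra spanned by the long root spaces and the Lie algebra $\mathfrak t$ of the maximal torus. Then $\mathfrak g=\mathfrak d+\mathfrak i$, and $\mathfrak d\cap\mathfrak i=\mathfrak t\cap\mathfrak i$ is the two-dimensional centre of $\mathfrak d$.

By (3.1) and (3.3), the pairs of nilpotent elements of $\mathfrak d$ with central commutator form an irreducible variety $X$ of dimension $32$. So $X+(\mathfrak i\times\mathfrak i)$ is a closed irreducible set of dimension $84$. It contains $\mathfrak C^{\rm nil}(\mathfrak g)$, and the commutator maps it to $\mathfrak i$. Hence each component of its set of commuting pairs has dimension at least $58$.

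For $(x,y)$ in this set, $x_s$ lies in $\mathfrak i$, so $\chi(x)$ lies in the surface $\chi(\mathfrak t\cap\mathfrak i)$. Requiring $x$ to be nilpotent therefore lowers dimensions by at most $2$. Thus $Z$ lies in an irreducible subset of $\mathfrak M$ of dimension at least $56$. In other words, $Z\subseteq\mathfrak D(e')$ for some $e'$ with $\delta(e')\ge4$.

(2) By (b) and (c), the closure of $Ge$ contains $(\tilde A_2A_1)_2$. So every $e''\ge e$ has $d(e'')\le16$. If $\delta(e'')\ge3$, then $\dim Z_G(e'')\le12$. The third table then shows that $\delta(e'')=4$ and that $e''$ has type $F_4$, $F_4(a_1)$, $B_3$ or $C_3$. In particular the value $3$ does not occur, and Theorem 2.5(2) gives $\delta(e)\ge4$. As $e$ is distinguished, it has type $F_4$ or $F_4(a_1)$.

(3) We show that the class $F_4(a_1)$ is not elliptic. Let $e_1$ be the sum of the simple root vectors of the subalgebra $\mathfrak b=\operatorname{Lie}\mathrm{Spin}(9)$. By (3.3), its centraliser in $\mathfrak b$ has dimension $8$.

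If $(x,v)$ is the image of $e_1$ in $\mathfrak o\ltimes V$, then $(x,v)^{[4]}=(0,x^3v)\ne0$. Hence $e_1^{[4]}$ is a short root vector. It acts on the spin module $\mathfrak g/\mathfrak b$ with rank $8$ and square zero. So $e_1$ has two Jordan blocks on this module, which is a direct summand of $\mathfrak g$, and $d(e_1)=10$.

Thus $e_1$ has type $F_4(a_1)$ or $F_4(a_2)$. In either case Lemma 3.4 gives $\mathfrak D(e_1)\subseteq\mathfrak D(e_2)$ for $e_2$ of type $F_4(a_1)$. Since $\mathfrak b$ has a nonzero centre, $\rho(e_2)\ge\rho(e_1)>0$. So $e_2$ is not elliptic.

We conclude that $e$ is regular, and the third table gives $\nu=4$. By Lemma 3.1, this completes the proof of Theorem B. ∎

## 4. Applications and concluding remarks

**4.1.** Let $MT(\mathfrak z(e))$ be the maximal dimension of a torus in $\mathfrak z(e)$. Premet [9, (4.3)] pointed out that equidimensionality would bound the failure of smoothness of nilpotent centralisers. In characteristic $2$ we obtain his bound together with the case of equality.

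**Corollary 4.1.** *Let $p=2$. For every connected reductive $G$ and every $e\in\mathcal N$,*
$$\dim\mathfrak z(e)-\dim Z_G(e)-MT(\mathfrak z(e))\ \le\ \dim\mathfrak z(e_{\rm reg})-\operatorname{rk}G-\dim\mathfrak z(\mathfrak g),$$
*with equality only if $e$ is regular.*

*Proof.* By [9, Proposition 4.3], the two sides are $\dim\mathfrak C(e)-\dim G$ and $\dim\mathfrak C(e_{\rm reg})-\dim G$. If $e$ is not regular, Theorem B shows that $\mathfrak C(e)$ is a proper closed subset of the irreducible variety $\mathfrak C(e_{\rm reg})$. ∎

**4.2.** Theorem 2.5 applies equally to the exceptional groups at the bad primes $3$ and $5$. For adjoint $G$ it shows that every component is $\mathfrak C(e)$ for a distinguished $e$ with $\mathfrak z(e)\subseteq\mathcal N$, and has dimension $\dim G+\delta(e)$. We do not determine here which of these candidates are components at those primes.
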